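# Ricci curvature of quotients by non-compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galaz-García, Kell, Mondino and Sosa proved that the RCD and strong CD conditions pass to quotients by compact Lie groups of measure-preserving isometries. We extend this, with the same constants, to proper actions of all unimodular groups and to foliations with leaves of infinite measure. Unimodularity is sharp: every connected non-unimodular Lie group acts on a complete manifold with bounded Ricci curvature so that the quotient is not CD(K,∞) for any K and any reference measure. In non-negative curvature no hypothesis is needed: the quotient of an RCD(0,N) space by any closed group of isometries carries an RCD(0,N) measure.

## 1. Introduction

A *space* $(X,d,\mathfrak m)$ is a complete separable geodesic metric space with a Borel measure of full support that is finite on bounded sets. We write $(\mathsf C)$ for any one of the conditions

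$$\text{strong }CD(K,N),\quad \text{strong }CD^*(K,N),\quad \text{strong }CD(K,\infty),\quad RCD(K,N),\quad RCD^*(K,N),\quad RCD(K,\infty),$$

where $K\in\mathbb R$ and $1\le N<\infty$.

### Previous results

Following Lott [Lo] and Lott–Villani [LV], the main theorem of [GKMS] says that $(\mathsf C)$ passes to $X/G$ when $G$ is a compact Lie group of measure-preserving isometries. The following extensions are known.

- For $RCD^*(K,N)$, [GKMS, §7] treats discrete groups and groups with a cocompact discrete normal subgroup. Recent work [CMS] handles $\mathbb R$-actions in this way.
- [GKMS, §8] treats metric measure foliations with bounded leaves. For $N=\infty$, Kazukawa [Ka] allows unbounded leaves, but the leaf measures are still probability measures.
- Santos-Rodríguez [Sa] removes the assumption that the measure is preserved, for compact groups acting on $RCD^*(K,N)$ spaces.

For $RCD^*(K,N)$, further unimodular groups can be reached by iterating these results along normal subgroups and lattices, but I know of no general statement in the literature. In the smooth setting, the mean curvature of the orbits is a gradient for unimodular groups and in general not otherwise [BL, §3]. That observation does not decide whether some measure on the quotient satisfies a curvature bound.

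### New results

Let a second countable locally compact group $G$ act continuously on $X$ by isometries. Call the action *proper* if $\{g:d(gx,x)\le R\}$ is compact for all $x$ and $R$. This holds if $G$ is compact. It also holds for every closed subgroup of $\mathrm{Iso}(X)$ when $X$ is locally compact, in particular when $N<\infty$.

Give $X/G$ the distance between orbits. Let $\lambda$ be a right Haar measure, and define $\delta:G\to(0,\infty)$ by $(L_g)_\#\lambda=\delta(g)\lambda$, where $L_g$ is left translation. Thus $G$ is unimodular exactly when $\delta\equiv1$.

**Theorem 1.** *Suppose that $G$ acts properly and $g_\#\mathfrak m=\delta(g)\mathfrak m$ for all $g$; for example, $G$ is unimodular and preserves $\mathfrak m$. There is a unique measure $\mathfrak n$ on $X/G$ such that*
$$\int_X\varphi\,d\mathfrak m=\int_{X/G}\int_G\varphi(gx)\,d\lambda(g)\,d\mathfrak n(Gx)\qquad(\varphi\ge0\text{ Borel}).$$
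*If $(X,d,\mathfrak m)$ satisfies $(\mathsf C)$, then so does $(X/G,\mathfrak n)$, with the same $K$ and $N$.*

For a compact Lie group this is [GKMS, Theorem 1.1]. The proof uses no structure theory of groups. We deduce it from Theorem 5, which concerns foliations with leaves of possibly infinite measure.

**Theorem 2.** *There is a complete connected Riemannian 4-manifold $B$ with the following properties.*

1. *No reference measure makes $B$ a $CD(K,\infty)$ space, for any $K\in\mathbb R$.*
2. *Every connected non-unimodular Lie group $G$ acts freely, properly and isometrically on a complete connected Riemannian manifold $M$ with bounded Ricci curvature, so that $M/G$ is isometric to $B$.*
3. *$B$ is the quotient of an $RCD(K_0,5)$ space, for some $K_0<0$, by a proper isometric action of $\mathbb Z$ that does not preserve the measure.*

Together, Theorems 1 and 2 give a characterization. **A connected Lie group has RCD quotients for all its proper measure-preserving isometric actions on RCD spaces if and only if it is unimodular.**

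**Theorem 3.** *Let $(X,d,\mathfrak m)$ be $RCD(0,N)$ with $N<\infty$. There is an $\mathrm{Iso}(X)$-invariant measure $\mathfrak m'$ such that $(X,d,\mathfrak m')$ is $RCD(0,N)$. For every closed subgroup $G\le \mathrm{Iso}(X)$, the quotient $X/G$ carries a measure making it $RCD(0,N)$.*

By Theorem 2(3) and scaling, Theorem 3 has no analogue for any $K<0$. In that range, the measure contraction property still survives for all measure-preserving groups.

**Theorem 4.** *Let $X$ be $RCD(K,N)$ with $K<0$ and $1<N<\infty$. Let $G$ be any closed group of measure-preserving isometries. Then $X/G$ carries a measure satisfying $MCP(2K,2N-1)$.*

## 2. Background

We use the definitions and the distortion coefficients $\sigma,\tau$ of [GKMS, §2]. An *optimal plan* is a probability measure $\Pi$ on $\mathrm{Geo}(X)$ such that $(e_0,e_1)_\#\Pi$ is a $W_2$-optimal coupling of two measures in $\mathcal P_2(X)$. Given finite second moments, optimality is equivalent to this coupling being concentrated on a $d^2$-cyclically monotone set. Every $W_2$-geodesic comes from an optimal plan. Write $\ell(\gamma)=d(\gamma_0,\gamma_1)$.

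Strong $CD(K,N)$ says that every optimal plan with absolutely continuous endpoints has marginals $(e_t)_\#\Pi=r_t\mathfrak m$ and satisfies, for all $N'\ge N$,
$$\int r_t(\gamma_t)^{-1/N'}d\Pi\ge\int\Big[\tau^{(1-t)}_{K,N'}(\ell)\,r_0(\gamma_0)^{-1/N'}+\tau^{(t)}_{K,N'}(\ell)\,r_1(\gamma_1)^{-1/N'}\Big]d\Pi. \tag{1}$$
For $CD^*$, replace $\tau$ by $\sigma$. Strong $CD(K,\infty)$ is $K$-convexity of the entropy along all such plans. Each RCD condition is equivalent to the corresponding strong condition together with quadraticity of the Cheeger energy [GKMS, §6].

We use the following known facts.

**(T1)** Under $(\mathsf C)$, the optimal plan between two absolutely continuous measures is unique and is induced by a map $X\to\mathrm{Geo}(X)$. See [RS, Corollary 1.4], [CM] and [GKMS, §2]. All its marginals are absolutely continuous. For $N=\infty$, this last point follows by splitting the plan into countably many pieces whose endpoints have bounded densities and supports.

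**(T2)** Under $(\mathsf C)$, one has $\mathfrak m(B_R(o))\le Ce^{CR^2}$. For $N<\infty$ the Bishop–Gromov inequality holds [St].

**(T3)** [CM, Theorem 1.1] In an $RCD(K,N)$ space, the optimal plan from $r_0\mathfrak m\in\mathcal P_2(X)$ to an arbitrary measure in $\mathcal P_2(X)$ is unique and induced by a map. For $t<1$ its marginals are absolutely continuous, and (1) holds with $N'=N$ and the last term omitted. If $K=0$ and the supports are bounded, then $\|r_t\|_\infty\le(1-t)^{-N}\|r_0\|_\infty$.

**(T4)** [AGS1, AGS2] A *test plan* is a probability measure on curves with finite kinetic energy and with all marginals at most $C\mathfrak m$. For Lipschitz $F$, the minimal weak upper gradient $|\nabla F|$ is the a.e. least function such that
$$|(F\circ\gamma)'(t)|\le|\nabla F|(\gamma_t)\,|\dot\gamma_t|$$
for almost every $(\gamma,t)$, for every test plan. The Cheeger energy is the $L^2$-relaxation of $\frac12\int(\mathrm{lip}\,F)^2d\mathfrak m$, or equivalently of $\frac12\int|\nabla F|^2d\mathfrak m$, from Lipschitz functions with bounded support. It is quadratic exactly when $|\nabla\cdot|$ satisfies the parallelogram law a.e. on such functions. By locality, that law then holds for all Lipschitz functions.

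## 3. Foliations with leaves of infinite measure

Let $(X,d,\mathfrak m)$ and $(Y,d_Y,\mathfrak n)$ be spaces. A *measured submetry* is a 1-Lipschitz map $p:X\to Y$ together with non-zero Borel measures $(\mathfrak m_y)_{y\in Y}$ on $X$, finite on bounded sets, such that:

- **(F1)** $\mathfrak m_y$ is concentrated on $p^{-1}(y)$.
- **(F2)** For all $y,y'$, some measure on $X\times X$ with marginals $\mathfrak m_y$ and $\mathfrak m_{y'}$ is concentrated on $\{d(x,x')=d_Y(y,y')\}$.
- **(F3)** $\mathfrak m=\int\mathfrak m_y\,d\mathfrak n(y)$.

When the $\mathfrak m_y$ are probability measures, these are the metric measure foliations of [GKMS, Ka].

**Theorem 5.** *If $p:X\to Y$ is a measured submetry and $X$ satisfies $(\mathsf C)$, then so does $Y$.*

The proof in [GKMS] embeds $\mathcal P_2(Y)$ into $\mathcal P_2(X)$ by $\mu\mapsto\int\mathfrak m_y\,d\mu$. Here that measure may be infinite. We instead lift to an infinite measure on geodesics and apply the curvature condition to finite pieces of it. Localizing the CD inequality by restriction goes back to [St].

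### 3.1. A cut-off function

By (F2), $\mathfrak m_y(A)$ is at most the $\mathfrak m_{y'}$-measure of the closed $d_Y(y,y')$-neighbourhood of $A$. Since $\mathfrak m_y(A)=0$ for $y\notin p(A)$, we get
$$\sup_y\mathfrak m_y(A)<\infty\quad\text{for every bounded Borel set }A. \tag{2}$$
Using (F2) again, $y\mapsto\int\varphi\,d\mathfrak m_y$ is Lipschitz whenever $\varphi$ is Lipschitz with bounded support. In particular the family $(\mathfrak m_y)$ is Borel.

Fix $y_0\in Y$ and $o\in\operatorname{supp}\mathfrak m_{y_0}$. Put
$$S=\{x:d(x,o)\le1+d_Y(px,y_0)\},\qquad\beta(y)=\mathfrak m_y(S),\qquad\chi=\frac{1_S}{\beta\circ p}.$$
With $r=d_Y(y,y_0)$, (F2) gives
$$0<\mathfrak m_{y_0}(B_1(o))\le\beta(y)\le\mathfrak m_{y_0}(\bar B_{1+2r}(o)).$$
Hence $\chi$ is bounded and $\int\chi\,d\mathfrak m_y=1$ for every $y$. So far we have used only (F1) and (F2).

By (F2) and (F3),
$$\mathfrak m_{y_0}(\bar B_R(o))\,\mathfrak n(B_1(y_0))\le\mathfrak m(\bar B_{R+1}(o)).$$
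Under $(\mathsf C)$, (T2) therefore gives
$$|\log\beta(y)|\le C\big(1+d_Y(y,y_0)^2\big). \tag{3}$$

### 3.2. Lifting curves

**Lemma 6.** *For every rectifiable curve $c:[0,1]\to Y$ there is a measure $P_c$ on $C([0,1],X)$ such that $(e_t)_\#P_c=\mathfrak m_{c_t}$ for all $t$, and $P_c$-a.e. $\gamma$ satisfies*
$$p\circ\gamma=c,\qquad d(\gamma_s,\gamma_t)\le\operatorname{length}(c|_{[s,t]})\quad(s<t).$$
*Given a probability measure $\pi$ on rectifiable curves, $c\mapsto P_c$ can be chosen Borel outside a $\pi$-null set.*

*Proof.* By reparametrization we may assume that $c$ has constant speed $L$. Glue the couplings (F2) between consecutive times in $D_k=2^{-k}\mathbb Z\cap[0,1]$, and join consecutive points by measurably chosen geodesics. This gives a measure $P^k$ on $L$-Lipschitz curves with $(e_t)_\#P^k=\mathfrak m_{c_t}$ for $t\in D_k$.

Restrict $P^k$ to $\{\gamma_0\in\bar B_R(o)\}$. The resulting mass is finite and independent of $k$. For each dyadic $t$ and all large $k$, the time-$t$ marginal is dominated by the finite measure $\mathfrak m_{c_t}|_{\bar B_{R+L}(o)}$. These marginals are therefore tight. Since the curves are equi-Lipschitz, the restricted measures are tight by Arzelà–Ascoli.

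By Prokhorov's theorem and a diagonal argument, a subsequence of $P^k$ converges against bounded continuous functions with bounded support. The limit $P_c$ is concentrated on $L$-Lipschitz curves and has the required marginals at dyadic times. For Lipschitz $\varphi$ with bounded support, both $\int\varphi(\gamma_t)\,dP_c$ and $\int\varphi\,d\mathfrak m_{c_t}$ are continuous in $t$. So the marginals are correct at all times. Now (F1) gives $p\circ\gamma=c$ almost everywhere.

Boundedly finite measures on $C([0,1],X)$ form a Polish space. The conditions on $(c,P_c)$ need only be checked at rational times, so they define a Borel set. The Jankov–von Neumann selection theorem gives the last assertion. ∎

We write $\hat\pi=\int P_c\,d\pi(c)$. This measure is finite on bounded sets, by (2). If $\mu_t=(e_t)_\#\pi$, then $(e_t)_\#\hat\pi=\int\mathfrak m_y\,d\mu_t$. In particular,
$$\mu_t=\rho_t\mathfrak n\quad\Longrightarrow\quad(e_t)_\#\hat\pi=(\rho_t\circ p)\,\mathfrak m. \tag{4}$$
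Conversely, $(e_t)_\#\hat\pi\ll\mathfrak m$ implies $\mu_t\ll\mathfrak n$, because every $\mathfrak m_y$ is non-zero.

### 3.3. Proof of Theorem 5

**Step 1: densities.** Let $\pi$ be any optimal plan on $Y$ with absolutely continuous endpoints. Its endpoint coupling is concentrated on a cyclically monotone set $\Gamma$.

Since $p$ is 1-Lipschitz, $\hat\pi$-a.e. curve is a geodesic of the same length as its projection. Its endpoints lie in
$$\{(x,x'):(px,px')\in\Gamma,\ d(x,x')=d_Y(px,px')\}.$$
This set is cyclically monotone, again because $p$ is 1-Lipschitz. Thus every probability measure $a\hat\pi$ whose endpoints have finite second moments is an optimal plan on $X$.

Choose such a density $a$ that is everywhere positive. By (T1), all marginals of $a\hat\pi$, and hence of $\hat\pi$, are absolutely continuous. So $\mu_t=\rho_t\mathfrak n$ for all $t$.

Fix $t$. Apply (T1) to the restriction of $a\hat\pi$ to $[t,1]$ and to its time-reversed restriction to $[0,t]$. We obtain a Borel map $\Phi_t$ with $\gamma=\Phi_t(\gamma_t)$ for $\hat\pi$-a.e. $\gamma$.

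It follows that $(e_t)_\#(a\hat\pi)=(a\circ\Phi_t)\,(e_t)_\#\hat\pi$ for *every* Borel function $a\ge0$. By (4), the density $r_t$ of this measure satisfies
$$r_t(\gamma_t)=a(\gamma)\,\rho_t(p\gamma_t)\qquad\text{for }\hat\pi\text{-a.e. }\gamma. \tag{5}$$

**Step 2: finite $N$.** Take $a=1_E/\hat\pi(E)$, where $E$ is a bounded Borel set of geodesics of positive measure. Insert (5) in (1). The normalizing constants cancel. With $c=p\circ\gamma$ we obtain
$$\int_E\rho_t(c_t)^{-1/N'}d\hat\pi\ge\int_E\Big[\tau^{(1-t)}_{K,N'}(\ell(c))\rho_0(c_0)^{-1/N'}+\tau^{(t)}_{K,N'}(\ell(c))\rho_1(c_1)^{-1/N'}\Big]d\hat\pi.$$
The left side is finite by Hölder's inequality, since $r_t$ has bounded support. As $E$ is arbitrary, the inequality between the integrands holds $\hat\pi$-a.e.

The integrands depend only on $c$, and $P_c\neq0$. So the inequality holds $\pi$-a.e. Integrating against $\pi$ gives (1) on $Y$. The argument for $CD^*$ is identical.

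**Step 3: $N=\infty$.** Take $a(\gamma)=\chi(\gamma_0)$. Then $\int a\,dP_c=1$, so $a\hat\pi$ is a probability measure that projects to $\pi$. Its marginals $\nu_t$ have finite second moments, since $\gamma_0\in S$ and $\ell(\gamma)=\ell(c)$. It is therefore optimal, and $W_2(\nu_0,\nu_1)=W_2(\mu_0,\mu_1)$. By (5),
$$\mathrm{Ent}_{\mathfrak m}(\nu_t)=\mathrm{Ent}_{\mathfrak n}(\mu_t)-\int\log\beta\,d\mu_0.$$
The last integral is finite by (3) and does not depend on $t$. Hence $K$-convexity passes from $(\nu_t)$ to $(\mu_t)$.

**Step 4: the Cheeger energy.** Let $f$ be Lipschitz on $Y$ and put $F=f\circ p$. We claim that
$$|\nabla F|=|\nabla f|\circ p\qquad\mathfrak m\text{-a.e.} \tag{6}$$

By (2), a test plan on $X$ with bounded support projects to a test plan on $Y$. Projection does not increase speed. Plans with bounded support suffice in (T4), so "$\le$" follows.

Conversely, let $\pi$ be a test plan on $Y$. By (2) and (4), the normalized restrictions of $\hat\pi$ to $\{\gamma_0\in B_R(o)\}$ are test plans on $X$. Also $|\dot\gamma_t|=|\dot c_t|$. Apply Fubini's theorem and $(e_t)_\#P_c=\mathfrak m_{c_t}$. For a.e. $(c,t)$ we get
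$$|(f\circ c)'(t)|\le|\nabla F|(x)\,|\dot c_t|\qquad\text{for }\mathfrak m_{c_t}\text{-a.e. }x.$$
So the Borel function $D(y)=\operatorname{ess\,inf}_{\mathfrak m_y}|\nabla F|$ is a weak upper gradient of $f$. Hence $|\nabla f|\circ p\le D\circ p\le|\nabla F|$ a.e., which proves (6).

By (6) and (T4), quadraticity of the Cheeger energy passes from $X$ to $Y$. ∎

## 4. Group actions

### Proof of Theorem 1

Let $p:X\to Y=X/G$ be the projection. By properness, distances between orbits are attained. Hence $Y$ is a complete separable geodesic space.

Let $\mathfrak m_{Gx}$ be the image of $\lambda$ under $g\mapsto gx$. It does not depend on the representative $x$, by right invariance. It is finite on bounded sets, by properness. Condition (F1) is clear. If $d(x,x')=d_Y(Gx,Gx')$, the image of $\lambda$ under $g\mapsto(gx,gx')$ verifies (F2).

With $\chi$ as in §3.1, put $\mathfrak n=p_\#(\chi\mathfrak m)$. This is the classical quotient measure. It is finite on bounded sets, because $\chi$ is bounded and supported in $S$.

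We use the inversion formula $\int\delta(g)\psi(g^{-1})\,d\lambda=\int\psi\,d\lambda$ and the identity $\int\chi(gx)\,d\lambda(g)=1$. They give
$$\int_Y\!\int\varphi\,d\mathfrak m_y\,d\mathfrak n=\int_G\!\int_X\chi(x)\varphi(gx)\,d\mathfrak m\,d\lambda=\int_X\varphi(x)\int_G\delta(g)\chi(g^{-1}x)\,d\lambda\,d\mathfrak m=\int_X\varphi\,d\mathfrak m.$$
This is (F3), and it shows that $\mathfrak n$ has full support. Taking $\varphi=\chi1_{p^{-1}(A)}$ proves uniqueness. Theorem 5 finishes the proof. ∎

### The size of the modular function

Let $X$ be $RCD(K,N)$ with $K\le0$ and $N<\infty$, and let $G\le\mathrm{Iso}(X)$ be closed. Fix $o\in X$ and put
$$A_R=\{g\in G:d(go,o)\le R\},\qquad L=\sqrt{-K(N-1)}.$$
The sets $A_R$ are symmetric, so $\lambda$ and the left Haar measure obtained from it by inversion agree on them.

Let $\{g_io\}_{i\in I}$ be a maximal 1-separated subset of $A_Ro$. Then $A_R\subset\bigcup_ig_iA_1$, and so
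$$\lambda(A_R)\le|I|\,\lambda(A_1). \tag{7}$$

**Lemma 7.** *If $G$ preserves $\mathfrak m$, then $|\log\delta(g)|\le L\,d(go,o)$. In particular, $G$ is unimodular if $K=0$.*

*Proof.* The balls $B_{1/2}(g_io)$ are disjoint and have equal measure. By Bishop–Gromov and (7), $\lambda(A_R)\le C(1+R)^Ne^{LR}$. For $k\in\mathbb Z$ we have
$$\delta(g)^{-k}\lambda(A_1)=\lambda(g^kA_1)\le\lambda\big(A_{1+|k|d(go,o)}\big).$$
Let $k\to\pm\infty$. ∎

### Proof of Theorem 4

By Lemma 7, the function
$$v(x)=\inf_{g\in G}\big[L\,d(x,go)-\log\delta(g)\big]$$
is finite. It is $L$-Lipschitz and satisfies $v(gx)=v(x)-\log\delta(g)$. Thus $g_\#(e^v\mathfrak m)=\delta(g)e^v\mathfrak m$. Let $\mathfrak n$ be the quotient measure of $e^v\mathfrak m$.

Let $\pi$ be an optimal plan on $X/G$ from $\rho_0\mathfrak n$ to a Dirac mass. Repeat Steps 1 and 2 of §3.3 for $t<1$, using (T3) for $(X,d,\mathfrak m)$ in place of (T1) and (1). The density of $(e_t)_\#\hat\pi$ with respect to $\mathfrak m$ is now $e^v(\rho_t\circ p)$. Since $|v(\gamma_t)-v(\gamma_0)|\le Lt\ell$, we obtain
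$$\rho_0(c_0)\ge e^{-Lt\ell}\,\tau_{K,N}^{(1-t)}(\ell)^N\rho_t(c_t)\qquad\pi\text{-a.e.}$$

Put $\kappa=L/(N-1)$ and $b=\sinh((1-t)\kappa\ell)/\sinh(\kappa\ell)$. Then $b\le e^{-\kappa t\ell}$, so
$$e^{-Lt\ell}\tau_{K,N}^{(1-t)}(\ell)^N=e^{-Lt\ell}(1-t)b^{N-1}\ge(1-t)b^{2N-2}=\tau^{(1-t)}_{2K,2N-1}(\ell)^{2N-1}.$$
This is the pointwise form of $MCP(2K,2N-1)$. It implies the integral form for every $N'\ge 2N-1$, since $(\tau_{2K,N'})^{N'}$ is non-increasing in $N'$. ∎

## 5. Non-negative curvature: proof of Theorem 3

Let $\mathcal M$ be the set of all measures that make $(X,d)$ an $RCD(0,N)$ space. We average logarithmic densities over the isometry group, as [Sa] does for compact groups. For a non-compact group this requires a uniform estimate on $\mathcal M$. The estimate quantifies Kell's theorem [Ke] that the members of $\mathcal M$ are mutually absolutely continuous.

**Step 1: a uniform estimate.** There are $\eta,C>0$, depending only on $N$, such that every $\mathfrak m'\in\mathcal M$ has the form $w\mathfrak m$ with
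$$\frac1{\mathfrak m(B)}\int_B\Big[(w/w_B)^{1+\eta}+(w/w_B)^{-\eta}\Big]d\mathfrak m\le C,\qquad w_B=\frac{\mathfrak m'(B)}{\mathfrak m(B)}, \tag{8}$$
for every ball $B$.

To prove this, let $B=B_r(x)$. Consider the normalized restrictions of $\mathfrak m$ and $\mathfrak m'$ to $B_{r/2}(x)$. By (T3) they have a unique $W_2$-midpoint $\mu$, and it is concentrated on $B$. Apply (T3) from each end, with the corresponding reference measure, and use Bishop–Gromov. This gives
$$\mu\le4^N\frac{\mathfrak m}{\mathfrak m(B)},\qquad\mu\le4^N\frac{\mathfrak m'}{\mathfrak m'(B)}.$$

The rest is the $A_\infty$ argument of Coifman–Fefferman [CF]. Take a system of dyadic cubes on the doubling space $X$ [HK]. Each cube $Q$ contains a ball and lies in a fixed multiple of that ball. Both measures are doubling. So the two bounds on $\mu$ give $\alpha=\alpha(N)\in(0,1)$ such that
$$E\subset Q,\quad\mathfrak m(E)\le\alpha\,\mathfrak m(Q)\quad\Longrightarrow\quad\mathfrak m'(E)\le(1-\alpha)\,\mathfrak m'(Q).$$
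Indeed, for small $\alpha$ the hypothesis forces $\mu(Q\setminus E)\ge\frac12$.

Fix $Q$ and normalize $\mathfrak m(Q)=\mathfrak m'(Q)=1$. Let $D=D(N)$ bound the ratio between the measures of a cube's parent and of the cube, and put $\Lambda=D/\alpha$. For $k\geq1$, let $\Omega_k$ be the union of the maximal subcubes $R$ with $\mathfrak m'(R)>\Lambda^k\mathfrak m(R)$.

By maximality, each such $R$ has $\mathfrak m'(R)\le D\Lambda^k\mathfrak m(R)$. Hence $\mathfrak m(R\cap\Omega_{k+1})\le\alpha\,\mathfrak m(R)$, and therefore $\mathfrak m'(\Omega_{k+1})\le(1-\alpha)\mathfrak m'(\Omega_k)$. On $Q\setminus\Omega_k$ we have $\mathfrak m'\le\Lambda^k\mathfrak m$. It follows that $\mathfrak m'=w\mathfrak m$ and
$$\mathfrak m'(Q\cap\{w>\Lambda^k\})\le(1-\alpha)^{k-1}.$$
By symmetry, $\mathfrak m(Q\cap\{w<\Lambda^{-k}\})\le(1-\alpha)^{k-1}$. This gives (8) for cubes when $\Lambda^\eta(1-\alpha)<1$. It follows for balls by covering a ball with boundedly many cubes of comparable size.

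**Step 2: convexity.** Define
$$\mathcal U=\Big\{v:\ e^v\mathfrak m\in\mathcal M,\ \int_{B_1(o)}v\,d\mathfrak m=0\Big\}.$$
By (8), $\int_{B_R(o)}(v^2+e^{(1+\eta)v})\,d\mathfrak m\le C_R$ uniformly on $\mathcal U$. So $\mathcal U$ is bounded in the Hilbert space $\mathcal H=L^2(\omega\mathfrak m)$, for a positive continuous weight $\omega$ that decays fast enough.

The set $\mathcal U$ is closed in $\mathcal H$. Indeed, if $v_j\to v$, then $e^{v_j}\to e^v$ in $L^1_{loc}$ by uniform integrability, and $RCD(0,N)$ is stable under such convergence [GMS, EKS].

It is also convex. Let $v_0,v_1\in\mathcal U$ and $\mathfrak m_s=e^{(1-s)v_0+sv_1}\mathfrak m$ for $s\in[0,1]$. These measures have the same null sets. So all these spaces are essentially non-branching, and they have the same unique geodesics between absolutely continuous measures.

For essentially non-branching spaces, $CD(0,N)$ is equivalent to concavity of $\exp(-\mathrm{Ent}/N)$ along geodesics between measures of finite entropy [EKS, Theorem 3.12]. On $\mathcal P_2(X)$ the entropies never equal $-\infty$, and
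$$\mathrm{Ent}_{\mathfrak m_s}=(1-s)\,\mathrm{Ent}_{\mathfrak m_0}+s\,\mathrm{Ent}_{\mathfrak m_1}.$$
A weighted geometric mean of positive concave functions is concave. Hence $(X,d,\mathfrak m_s)$ is $CD(0,N)$.

By Cheeger's theorem [Ch], $\mathrm{lip}\,F=|\nabla F|$ a.e. on $(X,d,\mathfrak m)$ for Lipschitz $F$. So $\mathrm{lip}$ obeys the parallelogram law $\mathfrak m_s$-a.e. The Cheeger energy of $\mathfrak m_s$ is then the relaxation of a quadratic form, and is quadratic. Thus $\mathfrak m_s\in\mathcal M$.

**Step 3: averaging.** Take $G=\mathrm{Iso}(X)$ in (7), and write $|\cdot|$ for left Haar measure. Bishop–Gromov bounds the size of a 1-separated subset of $\bar B_R(o)$ by $C(1+R)^N$. So $|A_R|\le C(1+R)^N$.

Hence there are $R_j\geq1$ with $|A_{R_j+j}|\le(1+1/j)|A_{R_j}|$. The sets $F_j=A_{R_j}$ satisfy $|hF_j\triangle F_j|/|F_j|\to0$ for every $h$, because $hF_j\subset A_{R_j+j}$ for large $j$.

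Let $v_g\in\mathcal U$ be the normalized logarithmic density of $g_\#\mathfrak m$. Differentiation along balls gives a version that is jointly measurable in $(g,x)$. For all $g$ and $h$, the function $v_g\circ h^{-1}+v_h-v_{hg}$ is a.e. constant.

Put $\bar v_j=|F_j|^{-1}\int_{F_j}v_g\,dg$. This lies in $\mathcal U$ by Step 2. Averaging the preceding identity over $g\in F_j$ gives
$$\bar v_j\circ h^{-1}+v_h-\bar v_j=\text{constant}+\xi_{j,h},\qquad\|\xi_{j,h}\|_{\mathcal H}\le C\,\frac{|hF_j\triangle F_j|}{|F_j|}\to0.$$

By weak compactness and Mazur's lemma, convex combinations of the tails of $(\bar v_j)$ converge in $\mathcal H$ to some $v\in\mathcal U$. Fix $h$. Pass to a subsequence along which these combinations and the corresponding errors converge a.e. Since $h$ preserves null sets, $v\circ h^{-1}+v_h-v$ is a.e. constant.

Thus $\mathfrak m'=e^v\mathfrak m$ satisfies $h_\#\mathfrak m'=b_h\mathfrak m'$ for some $b_h>0$. Then
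$$\mathfrak m'(B_1(h^ko))=b_h^{-k}\,\mathfrak m'(B_1(o))\qquad(k\in\mathbb Z).$$
By Bishop–Gromov the left side grows at most polynomially in $|k|$. So $b_h=1$, and $\mathfrak m'$ is invariant.

Every closed subgroup of $\mathrm{Iso}(X)$ preserves $\mathfrak m'$, so it is unimodular by Lemma 7. Theorem 1 applies. ∎

## 6. Sharpness: proof of Theorem 2

A semiconvex function is almost constant on a short closed geodesic. We construct a manifold in which chains of short closed geodesics wind around a loop. Along the same loop, the natural weight $e^u$ fails to be single-valued.

**Proposition 8.** *There are a complete connected Riemannian 4-manifold $(B,g)$, a smooth map $u:B\to\mathbb R/\mathbb Z$ that has degree one on some loop, and an isometry $\iota$ with $u\circ\iota=u$, such that:*

- **(a)** *$|du|\le1$, $\Delta u=0$, and $|\mathrm{Ric}-\nabla^2u|\le C_0$ for a constant $C_0$.*
- **(b)** *For every $n\ge4$ there are fixed points $z_i$ of $\iota$, indexed by $i\in\mathbb Z/n$, with*
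$$d\iota_{z_i}=-\mathrm{Id},\qquad u(z_i)=i/n,\qquad d(z_i,z_{i+1})\le2/n.$$

We use the Gibbons–Hawking ansatz [GH]; see also [AKL]. Let $U>0$ be harmonic on a domain in $\mathbb R^3$. Let $\Theta$ be a connection form of period $2\pi\varepsilon$ on a circle bundle over this domain, with $d\Theta=*dU$. Then
$$U\,dy^2+U^{-1}\Theta^2$$
is Ricci-flat. If $U-\varepsilon/(2|y-y_0|)$ is smooth near a puncture $y_0$, the metric and the projection to $\mathbb R^3$ extend smoothly over one added point. The circle acts on the tangent space at that point by scalar multiplication on $\mathbb C^2$.

### Proof of Proposition 8

**Fixed data.** Let $\Sigma$ be a compact annulus with a metric that is a flat product near its two boundary circles, each of length 1. Choose the metric so that the interior contains two disjoint closed discs $D_\pm$, with centres $\sigma_\pm$, isometric to a small cap in the unit sphere $S^2$. Put
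$$Q=(\mathbb R/\mathbb Z)\times\Sigma,\qquad q=du^2+g_\Sigma,$$
and orient $Q$.

Isometric embeddings $j_\pm:D_\pm\to S^2$ and local real lifts of $u$ give charts
$$y=e^uj_\pm(\sigma)\in\mathbb R^3,\qquad dy^2=e^{2u}q.$$
Choose $j_\pm$ so that these charts preserve orientation over $D_+$ and reverse it over $D_-$. Below, $*$ is the Euclidean Hodge star in these charts.

The form $*d(1/|y|)$ is minus the pull-back of the area form of $S^2$. So we may fix a 1-form $a$ on $\Sigma$, vanishing near $\partial\Sigma$, with $da=*d(1/|y|)$ on $D_\pm$. None of these data depends on $n$.

**The $n$-th block.** Let $P=\{(i/n,\sigma_\pm):i\in\mathbb Z/n\}$. Choose small disjoint closed coordinate balls $O_z$ centred at the points $z\in P$, and write $y_z=y(z)$. Choose a smooth function $H\ge0$ on $Q\setminus P$, vanishing near $\partial Q$, with
$$H=\frac{|y|}{2|y-y_z|}\quad\text{on }O_z\setminus\{z\}.$$

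There is a circle bundle over $Q\setminus P$ with a connection form $\theta$ of period $2\pi$ such that
$$d\theta=*d\Big(\frac1{2|y-y_z|}\Big)\quad\text{on }O_z\setminus\{z\},$$
and such that the bundle and connection are trivial near $\partial Q$.

Indeed, in the orientation of $Q$ these local forms have flux $\mp2\pi$ around $(i/n,\sigma_\pm)$. Join $(i/n,\sigma_+)$ to $(i/n,\sigma_-)$ by disjoint interior arcs. With suitable orientations, the bundle Poincaré dual to these arcs has the required degrees on the spheres $\partial O_z$ and is trivial near $\partial Q$. Patch the local connections by a partition of unity.

For $\varepsilon>0$, put on the total space
$$g=Vq+V^{-1}(a+\varepsilon\theta)^2,\qquad V=1+\varepsilon H.$$
Its volume form is $V\,\mathrm{vol}_q\wedge(a+\varepsilon\theta)$. Hence
$$|du|_g^2=V^{-1}\le1,\qquad\Delta_gu=V^{-1}\Delta_qu=0.$$

*Over the balls $O_z$.* Set $\Theta=a+\varepsilon\theta$ and
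$$U=e^{-u}V=\frac1{|y|}+\frac{\varepsilon}{2|y-y_z|}.$$
Then $d\Theta=*dU$ and $e^ug=U\,dy^2+U^{-1}\Theta^2$. So $e^ug$ is a Gibbons–Hawking metric. Add one point over each $z\in P$. Both $g$ and $u$ extend smoothly, and the block is now compact.

The conformal change formula in dimension four gives
$$0=\mathrm{Ric}_{e^ug}=\mathrm{Ric}_g-\nabla^2u+\tfrac12\,du\otimes du-\tfrac12\big(\Delta u+|du|^2\big)g.$$
Thus over $O_z$,
$$\mathrm{Ric}_g-\nabla^2u=\tfrac12\big(|du|^2g-du\otimes du\big),$$
which is bounded by a universal constant.

*Away from the balls.* Cover the compact set $Q\setminus\bigcup_z\operatorname{int}O_z$ by finitely many trivializations, in which $\theta=d\phi+b$. In the local fibre coordinate $\psi=\varepsilon\phi$,
$$g=(1+\varepsilon H)\,q+(1+\varepsilon H)^{-1}(d\psi+a+\varepsilon b)^2.$$
The coefficients do not depend on $\psi$. For fixed $n$, as $\varepsilon\to0$ they converge in $C^2$ to those of $q+(d\psi+a)^2$. This limit metric does not depend on $n$.

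Therefore, for $\varepsilon=\varepsilon_n$ small enough, (a) holds on the block with $C_0$ independent of $n$.

*The points $z_i$.* Let $z_i$ be the added point over $(i/n,\sigma_+)$. A horizontal lift of the segment in the $u$-direction gives
$$d(z_i,z_{i+1})\le\int_{i/n}^{(i+1)/n}\sqrt V\,du\le\frac1n+\sqrt\varepsilon\int_{i/n}^{(i+1)/n}\sqrt H\,du.$$
The last integral is finite, since $H$ has poles of order one. After decreasing $\varepsilon_n$, the distance is at most $2/n$.

**Gluing.** Near each of its two boundary components, the block is a flat cylinder over $T^3$ with metric $ds^2+du^2+dx^2+\varepsilon_n^2d\phi^2$. Join the blocks $n=4,5,\dots$ in order by necks of length at least 1, with metric
$$ds^2+du^2+dx^2+w(s)^2d\phi^2.$$
Here $w$ passes from $\varepsilon_n$ to $\varepsilon_{n+1}$ and is constant near both ends. Take the neck long enough that $|(\log w)'|\le1$ and $|(\log w)''|\le1$. Attach a flat half-cylinder to the remaining boundary of the first block.

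On these added pieces $du$ is parallel of length one, and the curvature is uniformly bounded. The resulting manifold $B$ is complete and satisfies (a).

The circle actions glue to an isometric action on $B$ that preserves $u$. Let $\iota$ be the action of $-1\in S^1$. Then (b) holds. ∎

### Proof of Theorem 2(1)

Suppose that $(B,d,\nu)$ is $CD(K,\infty)$. By Han's theorem [Ha, Theorem 1.3], a full-support $CD(K,\infty)$ measure on a complete Riemannian manifold without boundary has the form $\nu=e^{-f}\mathrm{vol}$ with $f$ locally Lipschitz.

Along every unit speed geodesic $c$ we have
$$f(c(s+r))+f(c(s-r))-2f(c(s))\ge\big(K-\mathrm{Ric}(\dot c,\dot c)\big)r^2-O(r^3). \tag{9}$$
We recall the argument of [vRS], which needs only continuity of $f$.

Let $A_\pm=B_\zeta(c(s\pm r))$, and let $A$ be the set of midpoints between $A_-$ and $A_+$. In parallel frames, each partial differential of the midpoint map at $(c(s-r),c(s+r))$ equals
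$$\tfrac12\Big(\mathrm{Id}+\tfrac{r^2}2R(\cdot,\dot c)\dot c\Big)+O(r^3).$$
Hence
$$\limsup_{\zeta\to0}\frac{\mathrm{vol}(A)}{\mathrm{vol}(A_\pm)}\le1+\tfrac{r^2}2\mathrm{Ric}(\dot c,\dot c)+O(r^3).$$
On the other hand, $CD(K,\infty)$ and Jensen's inequality give
$$\log\nu(A)\ge\tfrac12\log\nu(A_-)+\tfrac12\log\nu(A_+)+\tfrac K2r^2+o(1)\qquad(\zeta\to0).$$
Combining these proves (9).

Now fix $n\ge4$ and $i\in\mathbb Z/n$. Let $c:\mathbb R\to B$ be a unit speed geodesic with $c(0)=z_i$ and $c(l)=z_{i+1}$, where $0<l\le2/n$. Since $d\iota=-\mathrm{Id}$ at both points,
$$c(-s)=\iota c(s)=c(2l-s).$$
So $c$ has period $2l$.

Let $\tilde u:\mathbb R\to\mathbb R$ be a lift of $u\circ c$. Because $u\circ\iota=u$, this lift is symmetric about both $0$ and $l$. It therefore also has period $2l$. The number $\tilde u(l)-\tilde u(0)$ is congruent to $1/n$ modulo 1 and has absolute value at most $2/n$. Since $n\geq4$, it equals $1/n$.

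Put $h=f\circ c+\tilde u$ and $C_1=|K|+C_0$. By (9) and (a), the lower second symmetric derivative of the continuous function $h$ is everywhere at least $-C_1$. Thus $h(s)+C_1s^2/2$ is convex.

The periodic function $h$ attains its maximum at some $s_0$. There,
$$h(s_0+r)-h(s_0)\ge h(s_0+r)+h(s_0-r)-2h(s_0)\ge-C_1r^2.$$
Taking $|r|\le l$ shows that the oscillation of $h$ is at most $C_1l^2$. In particular,
$$f(z_{i+1})-f(z_i)+\frac1n=h(l)-h(0)\le\frac{4C_1}{n^2}.$$
Summing over $i\in\mathbb Z/n$ gives $1\le4C_1/n$. This is false for large $n$. ∎

### Proof of Theorem 2(3)

Let $\tilde B\to B$ be the connected infinite cyclic cover on which $u$ lifts to a real function. Let $T$ be the deck transformation with $u\circ T=u+1$. The 5-dimensional Bakry–Émery tensor of $(\tilde B,g,e^u\mathrm{vol})$ is
$$\mathrm{Ric}-\nabla^2u-du\otimes du\ge-(C_0+1)\,g.$$
So this space is $RCD(-C_0-1,5)$. Its quotient by $\langle T\rangle$ is $B$. ∎

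### Proof of Theorem 2(2)

Since $G$ is connected and not unimodular, its Lie algebra contains an element $\xi$ with $\operatorname{tr}\operatorname{ad}\xi=-1$. Choose a left-invariant metric $k_0$ on $G$. Put $k_s=R_{\exp(s\xi)}^*k_0$, where $R$ denotes right translation.

Each $k_s$ is left-invariant, and $\mathrm{vol}_{k_s}=e^s\mathrm{vol}_{k_0}$. So $S=\frac12k_s^{-1}\partial_sk_s$ has trace 1.

Give $\tilde B\times G$ the metric $g+k_{u(b)}$ at the point $(b,h)$. The map
$$(b,h)\mapsto\big(Tb,\ h\exp(-\xi)\big)$$
is an isometry, and it commutes with left translations. Let $M$ be the quotient by the cyclic group that it generates.

Then $M\to B$ is a principal $G$-bundle and a Riemannian submersion, and the metric is $G$-invariant. So the action is free and proper, and $M/G=B$. The manifold $M$ is complete, because $B$ is complete and $G$ acts cocompactly on the preimage of each compact set.

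Let $E,E'$ be tangent to $\tilde B$ and let $W,W'$ be tangent to $G$. Since $\operatorname{tr}S=1$ and $\Delta u=0$, the curvature formulas for a Riemannian submersion with integrable horizontal distribution [Be, Chapter 9] give
$$\begin{aligned}
\mathrm{Ric}_M(E,E')&=(\mathrm{Ric}_B-\nabla^2u)(E,E')-\operatorname{tr}(S^2)\,du(E)\,du(E'),\\
\mathrm{Ric}_M(E,W)&=du(E)\,(\operatorname{div}_{k_s}S)(W),\\
\mathrm{Ric}_M(W,W')&=\mathrm{Ric}_{k_s}(W,W')-|du|^2\,k_s\big((\partial_sS+S)W,W'\big),
\end{aligned}$$
evaluated at $s=u(b)$.

Left translations and the maps $(s,h)\mapsto(s+r,h\exp(-r\xi))$ act transitively on $\mathbb R\times G$ and preserve the family $(k_s)$. Hence the $k_s$-norms of $S$, $\partial_sS$, $\operatorname{div}_{k_s}S$ and $\mathrm{Ric}_{k_s}$ are constants. By Proposition 8(a), $\mathrm{Ric}_M$ is bounded. ∎
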